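\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Un}{\mathcal U_n}
\newcommand{\Sn}{\mathcal S_1(n)}
\newcommand{\E}{\mathbb E}
\newcommand{\bl}{\boldsymbol{\lambda}}

\begin{document}

\title[The projection constant for the trace class]{The projection constant for the trace class: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant, Galicer, Mansilla, Masty{\l}o and Muro proved that the trace class $\Sn$ satisfies
$\bl(\Sn)=n\int_{\Un}|\tr(U)|\,dU$ and $\bl(\Sn)/n\to\sqrt\pi/2$.
We give a short, self-contained proof of both statements. The formula comes from one change of variables in the Haar integral, and the limit from one integration by parts. No harmonic analysis, summing norms or probabilistic limit theorems are used.
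\end{abstract}

\maketitle

\section*{Introduction}

Projection constants quantify how well a Banach space can be complemented in the spaces that contain it. For a finite-dimensional subspace $X$ of a complex Banach space $Y$, put
\[
\bl(X,Y)=\inf\big\{\|P\| : P\colon Y\to X \text{ bounded and linear},\ P|_X=Id_X\big\}.
\]
The absolute projection constant $\bl(X)$ is the supremum of these numbers over all isometric embeddings of $X$ into Banach spaces $Y$. Background can be found in \cite[Chapter III.B]{Woj}.

The model for the result treated here is the classical formula
\[
\bl(\ell_1^n)=\int_{\mathbb T^n}|z_1+\dots+z_n|\,dz,
\]
together with the limit $\bl(\ell_1^n)/\sqrt n\to\sqrt\pi/2$ (see \cite{KST}). The non-commutative counterpart of $\ell_1^n$ is the trace class $\Sn$, which consists of the complex $n\times n$ matrices $A$, normed by the sum $\|A\|_1$ of the singular values. The order of growth of $\bl(\Sn)$ goes back to Gordon and Lewis \cite{GL}. Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite[Theorem 2.1]{DGMMM} found its exact value and its asymptotics:
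\[
\bl\big(\Sn\big)=n\int_{\Un}|\tr(U)|\,dU
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\bl\big(\Sn\big)}{n}=\frac{\sqrt\pi}{2},
\]
where $dU$ is the Haar probability measure of the unitary group $\Un$.

We know of three earlier proofs. The original one develops a theory of harmonic polynomials on $\Un$ to show that there is only one equivariant projection onto a copy of $\Sn$ in $C(\Un)$. It then applies Rudin's averaging theorem \cite{Rudin}, and takes the limit from the central limit theorem for $\tr(U)$ \cite{DS,Joh}. In \cite{DGMMMZ} the uniqueness is derived from Peter--Weyl theory instead. The shortest is that of Defant and Masty{\l}o \cite[Theorems 3.2 and 4.2]{DM}. They compute the $1$-summing norm of the identity of $\Sn$ by Pietsch domination and convexity, and pass to $\bl(\Sn)$ through the Garling--Gordon theorem on spaces with enough symmetries \cite{GG}. They obtain the limit from Meckes's normal approximation theorem \cite{Meckes}, and again from Schur--Weyl duality. Both \cite{DGMMMZ} and \cite{DM} cover many spaces not considered here.

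Our aim is a proof that needs none of these tools. It uses the invariance of Haar measure, the singular value decomposition, the Hahn--Banach theorem and calculus.

There are two steps. For the integral formula, we compute the average of an arbitrary projection over the translations of $\Un$ explicitly (Lemma~\ref{average}). The resulting identity shows both that the natural candidate is a projection and that it is minimal, so no uniqueness statement and no orthogonality relations are required. It is a matrix version of the Faber--Marcinkiewicz--Berman identity for trigonometric polynomials (see \cite[Chapter 6]{Cheney}), which also underlies Rudin's method.

For the limit, we show by integration by parts that the function
\[
t\longmapsto(1+t)\int_{\Un}e^{-t|\tr(U)|^2}\,dU
\]
has a uniformly small derivative on $[0,\infty)$. The first absolute moment of the trace can be read off from this. Differentiating the invariance of Haar measure is a known device: see Pastur and Vasilchuk \cite{PV} and, in the setting of Stein's method, Meckes \cite{Meckes}. Fulman and Ross \cite{FR} applied Stein's method to $|\tr(U)|^2$ itself, and the idea of replacing Stein's equation by a differential equation for a transform goes back to Tikhomirov \cite{Tik}. The point of using the Laplace transform here is that the error comes out as a relative one and can be integrated directly. Convergence in distribution, truncation and uniform integrability are thereby avoided.

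Section~\ref{sec:trace} estimates $\int_{\Un}|\tr(U)|\,dU$. Section~\ref{sec:proj} contains the statement and proof of the main result, Theorem~\ref{main}.

\section{The trace of a unitary matrix}\label{sec:trace}

\subsection{Unitaries}
Let $M_n$ be the space of complex $n\times n$ matrices, with matrix units $E_{ij}$. The entries of $U\in\Un$ are denoted by $u_{ij}$. Haar measure on $\Un$ is invariant under left and right multiplication. In this section we write $\E$ for the integral with respect to $dU$, and we put $T=\tr(U)$.

\subsection{Integration by parts}
For a smooth function $f\colon\mathbb C\to\mathbb C$, let $f_z$ and $f_{\bar z}$ be its Wirtinger derivatives.

\begin{lemma}\label{parts}
For every smooth $f\colon\mathbb C\to\mathbb C$,
\[
\E\big[f_{\bar z}(T)-Tf(T)\big]=\frac1n\,\E\big[\tr(U^2)\,f_z(T)\big].
\]
\end{lemma}

\begin{proof}
Let $X\in M_n$ be skew-Hermitian. For real $s$, the integral $\E[u_{ij}f(T)]$ does not change when $U$ is replaced by $e^{sX}U$. Differentiating at $s=0$ and using $\overline{\tr(XU)}=-\tr(XU^*)$, we get
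\[
\E\big[(XU)_{ij}\,f(T)+u_{ij}\tr(XU)\,f_z(T)-u_{ij}\tr(XU^*)\,f_{\bar z}(T)\big]=0.
\]
The left side is complex-linear in $X$, and the skew-Hermitian matrices span $M_n$ over $\mathbb C$. So we may take $X=E_{ij}$, which gives
\[
\E\big[u_{jj}\,f(T)+u_{ij}u_{ji}\,f_z(T)-|u_{ij}|^2f_{\bar z}(T)\big]=0.
\]
Summing over $i$ and $j$ turns the three coefficients into $nT$, $\tr(U^2)$ and $n$.
\end{proof}

A crude bound for $\tr(U^2)$ will suffice.

\begin{lemma}\label{square}
$\displaystyle \E|\tr(U^2)|^2\le 2\sum_{i,j}\E|u_{ij}u_{ji}|^2\le 2n$.
\end{lemma}

\begin{proof}
Multiplying the rows of $U$ by unimodular scalars $\zeta_1,\dots,\zeta_n$ preserves Haar measure and multiplies $u_{ij}u_{ji}$ by $\zeta_i\zeta_j$. Hence the terms of
\[
\tr(U^2)=\sum_i u_{ii}^2+2\sum_{i<j}u_{ij}u_{ji}
\]
are pairwise orthogonal in $L_2(\Un)$, which gives the first inequality. The second follows from $|u_{ji}|\le1$ and $\sum_{i,j}|u_{ij}|^2=n$.
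\end{proof}

\subsection{The first absolute moment}

\begin{proposition}\label{moment}
For every $n\in\mathbb N$,
\[
\Big|\,\E|T|-\frac{\sqrt\pi}{2}\Big|\le\frac{\sqrt\pi}{2}\,\delta_n,
\qquad\text{where}\quad \delta_n=\frac{\E|\tr(U^2)|}{en}.
\]
\end{proposition}

\begin{proof}
For $t\ge0$ put $L(t)=\E\,e^{-t|T|^2}$. Lemma~\ref{parts}, applied to $f(z)=\bar z\,e^{-t|z|^2}$, gives the second equality in
\[
\frac{d}{dt}\big[(1+t)L(t)\big]
=\E\Big[\big(1-t|T|^2-|T|^2\big)e^{-t|T|^2}\Big]
=-\frac1n\,\E\Big[\tr(U^2)\,t\,\overline T^{\,2}e^{-t|T|^2}\Big].
\]
Since $xe^{-x}\le1/e$ for $x\ge0$, the right side has modulus at most $\delta_n$. As $L(0)=1$, it follows that $|(1+t)L(t)-1|\le\delta_n t$, that is,
\begin{equation}\label{laplace}
\Big|\big(1-L(t)\big)-\frac{t}{1+t}\Big|\le\delta_n\,\frac{t}{1+t}.
\end{equation}
Now integrate \eqref{laplace} against the measure $d\nu(t)=dt/(2\sqrt\pi\,t^{3/2})$ on $(0,\infty)$. We have the elementary integrals
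\[
\int_0^\infty\big(1-e^{-tr^2}\big)\,d\nu(t)=r\quad(r\ge0),
\qquad
\int_0^\infty\frac{t}{1+t}\,d\nu(t)=\frac{\sqrt\pi}{2}.
\]
By the first one and Tonelli's theorem, $\int_0^\infty(1-L)\,d\nu=\E|T|$. The claim follows.
\end{proof}

\section{Projection constants}\label{sec:proj}

As in \cite{DGMMM}, let $\pi_{(1,0)}$ be the orthogonal projection of $L_2(\Un)$ onto the span of the coordinate functions $u_{ij}$. This span is the range of
\[
J\colon\Sn\to C(\Un),\qquad (JA)(U)=\tr(AU).
\]
The map $J$ is an isometry. Indeed, if $A=\sum_k s_k\,x_ky_k^*$ is a singular value decomposition, then $|\tr(AU)|=|\sum_k s_k\,y_k^*Ux_k|\le\sum_k s_k$, with equality when $Ux_k=y_k$ for all $k$. In the following statement $\Sn$ is identified with its image under $J$.

\begin{theorem}[{\cite[Theorem 2.1]{DGMMM}}]\label{main}
For every $n\in\mathbb N$,
\begin{equation}\label{formula}
\bl\big(\Sn\big)=\big\|\pi_{(1,0)}\colon C(\Un)\to\Sn\big\|=n\int_{\Un}|\tr(U)|\,dU,
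\end{equation}
and
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\bl\big(\Sn\big)}{n}=\frac{\sqrt\pi}{2}.
\end{equation}
\end{theorem}

The proof is completed in Section~\ref{sec:proof}, after two lemmas.

\subsection{The natural candidate}
Write $c_n$ for the right side of \eqref{formula}, and define
\[
R\colon L_2(\Un)\to\Sn,\qquad Rf=n\int_{\Un}f(U)\,U^*\,dU.
\]

\begin{lemma}\label{norm}
The operator $R$ has norm $c_n$ both on $L_\infty(\Un)$ and on $C(\Un)$.
\end{lemma}

\begin{proof}
Since $J$ is an isometry,
\[
\|Rf\|_1=\max_{V\in\Un}\Big|\,n\int_{\Un}f(U)\,\overline{\tr(V^*U)}\,dU\Big|,
\]
and by invariance this is at most $c_n\|f\|_\infty$. For the reverse inequality take $V=Id$ and the continuous function $f(U)=\tr(U)/(|\tr(U)|+\varepsilon)$, and let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Averaging}
For $f\in C(\Un)$ and $V\in\Un$, put $f_V(U)=f(VU)$. The map $V\mapsto f_V$ is continuous from $\Un$ to $C(\Un)$, because $f$ is uniformly continuous.

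\begin{lemma}\label{average}
Let $Q\colon C(\Un)\to\Sn$ be a bounded linear operator with $QJ=Id$. Then
\begin{equation}\label{identity}
Rf=\int_{\Un}Q(f_V)\,V^*\,dV,\qquad f\in C(\Un).
\end{equation}
\end{lemma}

\begin{proof}
Let $F_{ij}=\int_{\Un}\overline{v_{ij}}\,f_V\,dV\in C(\Un)$. Since $\overline{v_{ij}}=\tr(E_{ij}V^*)$, the substitution $W=VU$ gives
\[
F_{ij}(U)=\int_{\Un}\tr(E_{ij}UW^*)\,f(W)\,dW=\frac1n\tr\big((Rf)E_{ij}U\big).
\]
Thus $F_{ij}=\frac1nJ\big((Rf)E_{ij}\big)$, and so $QF_{ij}=\frac1n(Rf)E_{ij}$. Expanding $V^*=\sum_{i,j}\overline{v_{ij}}E_{ji}$, we obtain
\[
\int_{\Un}Q(f_V)\,V^*\,dV=\sum_{i,j}(QF_{ij})E_{ji}=\frac1n\,(Rf)\sum_{i,j}E_{ij}E_{ji}=Rf.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of the integral formula \eqref{formula}]
Operators $Q$ as in Lemma~\ref{average} exist, since finite-dimensional subspaces are complemented. For $f=JA$ we have $f_V=J(AV)$, so \eqref{identity} gives
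\[
RJA=\int_{\Un}AVV^*\,dV=A.
\]
Moreover, $R$ vanishes on the functions orthogonal to all $u_{ij}$, by its definition. Hence $JR=\pi_{(1,0)}$, and Lemma~\ref{norm} gives the second equality in \eqref{formula}.

For every such $Q$, identity \eqref{identity} also yields $\|Rf\|_1\le\|Q\|\,\|f\|_\infty$, so $\|Q\|\ge c_n$. Therefore
\[
\bl\big(\Sn\big)\ge\bl\big(\Sn,C(\Un)\big)=c_n.
\]

That no other superspace gives a larger constant is a standard fact \cite[Theorem III.B.5]{Woj}, whose usual proof we include. Let $\Sn\subset Y$ isometrically and $0<\varepsilon<1/c_n$. Partition $\Un$ into finitely many non-empty Borel sets $\Omega_k$ of diameter at most $\varepsilon$ in the operator norm, and pick $U_k\in\Omega_k$. By the Hahn--Banach theorem, $A\mapsto\tr(AU_k)$ extends to a functional $\varphi_k\in Y^*$ of norm one. Then
\[
\Phi\colon Y\to L_\infty(\Un),\qquad \Phi y=\sum_k\varphi_k(y)\mathbf 1_{\Omega_k},
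\]
is a contraction with $\|\Phi A-JA\|_\infty\le\varepsilon\|A\|_1$ for $A\in\Sn$. Since $RJ=Id$, the restriction $K$ of $R\Phi$ to $\Sn$ satisfies $\|K-Id\|\le c_n\varepsilon<1$. So $K^{-1}R\Phi$ is a projection of $Y$ onto $\Sn$ of norm at most $c_n/(1-c_n\varepsilon)$. Letting $\varepsilon\downarrow0$ gives $\bl(\Sn)\le c_n$.
\end{proof}

\begin{proof}[Proof of the limit formula \eqref{limit}]
By Lemma~\ref{square} and the Cauchy--Schwarz inequality, $\E|\tr(U^2)|\le\sqrt{2n}$. Hence \eqref{formula} and Proposition~\ref{moment} give
\[
\Big|\frac{\bl\big(\Sn\big)}{n}-\frac{\sqrt\pi}{2}\Big|\le\frac{\sqrt{2\pi}}{2e\sqrt n}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{A sharper estimate}
With one more classical integral, the same argument determines $\bl(\Sn)$ up to an absolute constant. Much faster rates are known for the distribution of the trace \cite{Joh}. The interest of the bound below is that it is explicit and holds in every dimension.

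\begin{corollary}
For every $n\in\mathbb N$,
\[
\Big|\bl\big(\Sn\big)-\frac{\sqrt\pi}{2}\,n\Big|\le\frac{\sqrt\pi}{e}<\frac23.
\]
\end{corollary}

\begin{proof}
Each column of $U$ is uniformly distributed on the unit sphere of $\mathbb C^n$, so $\E|u_{ij}|^4=2/(n(n+1))$ by \cite[Proposition 1.4.9]{RudinBall}. The Cauchy--Schwarz inequality then gives $\E|u_{ij}u_{ji}|^2\le2/n^2$, and Lemma~\ref{square} gives $\E|\tr(U^2)|^2\le4$. Thus $\delta_n\le2/(en)$ in Proposition~\ref{moment}, and \eqref{formula} finishes the proof.
\end{proof}

\end{document}
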